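\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sbf}{\mathbf{S}}
\newcommand{\mut}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\LG}{LG}

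\begin{document}

\title[Corona implies $\BP^2$: sharp bounds]{Sharp bounds for coronizations and big pieces in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bortz, Hoffman, Hofmann, Luna Garcia and Nystr\"om showed that a $d$-regular set $E$ with a coronization by a family $\E$ has big pieces squared of $\E$. We prove the sharp form of this theorem. If the packing constant is $M$, then $E$ has pieces of proportion $\exp(-C\theta M/\Lambda)$ in sets which have upper regularity constant $\Lambda$ and big pieces of $\E$ with constant $\theta$. Here $\theta$ and $\Lambda$ can be prescribed independently of $M$. The best packing constant is comparable to the least ratio $\Lambda/\theta$ for which one such set contains $E$. The intermediate sets can be made to have pieces of $\E$ of any proportion below $1/2$, but in general not $1/2$. For Lipschitz graphs there is no such threshold: uniformly rectifiable sets have big pieces of images of a plane under $(1+\eps)$-bi-Lipschitz maps of $\re^n$. Examples show that the bounds are optimal up to the constants in the exponents.
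\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the theory of uniformly rectifiable (UR) sets of G. David and S. Semmes \cite{DS1,DS2} there are two basic ways to compare a $d$-regular set $E$ with a family $\E$ of model sets:
\begin{itemize}
\item $E$ has a \emph{coronization} with respect to $\E$: as one descends through the scales, $E$ stays close to a member of $\E$, which on average has to be changed at most $M$ times.
\item $E$ has \emph{big pieces} of $\E$, written $E\in\BP(\E)$: in every ball a fixed proportion of $E$ lies on one member of $\E$.
\end{itemize}
For the family $\LG$ of Lipschitz graphs, the first property characterizes UR sets. By an unpublished example of Hrycak it does not imply the second. It does imply $E\in\BP^2(\LG)=\BP(\BP(\LG))$, as was shown by David and Semmes in large co-dimension and by J. Azzam and R. Schul \cite{AS} in general; see also \cite{BH}.

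S. Bortz, J. Hoffman, S. Hofmann, J-L. Luna Garcia and K. Nystr\"om \cite[Theorem 1.1]{BHHLN1} proved that a coronization implies $\BP^2(\E)$ for any uniformly regular family $\E$ in any metric space. J. Krandel and R. Schul \cite{KS} then showed that each set in $\BP^2(\E)$ is contained in a single set in $\BP(\E)$. In both results all the constants in the conclusion may depend on $M$. The proof in \cite{BHHLN1} is an induction with about $M$ steps, and the $k$-th step is only guaranteed to retain a proportion of order $1/k$. The lower bound it gives for the size of the pieces is thus at best $\exp(-cM\log M)$, and this loss is passed on to \cite{KS}. For related developments in metric spaces, in Heisenberg groups and in the parabolic setting, see \cite{BHS,CFZ,BHSh}.

In this paper we determine how good the intermediate sets can be and how much of $E$ they can capture. We fix a metric space $(X,\dist)$, a Borel regular measure $\mu$ and $d\in(0,\infty)$. We write $F\in\BP(\E;\theta,\Lambda)$ if each ball of radius $r$ centered on $F$ contains at most $\Lambda r^d$ of the measure of $F$, and at least $\theta r^d$ of it on one member of $\E$. Precise definitions are given in Section \ref{s:prelim}. Our main result is the following.

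\begin{theorem}\label{t:main}
Let $E\in\Reg(C_*)$ admit an $(\eta,K)$-coronization with respect to $\E\subset\Reg(C_*)$, with packing constant $M$. There is $C_0=C_0(d,C_*,\eta)$ such that the following hold for all $0<\theta\le 1/C_0$ and all $\Lambda\ge C_0$.
\begin{enumerate}
\item[(i)] For every dyadic cube $Q$ of $E$ there is $F\in\BP(\E;\theta,\Lambda)$ with
\[\mu(F\cap Q)\ge \exp(-C_0\theta M/\Lambda)\,\mu(Q).\]
\item[(ii)] If $C_0\theta M\le\Lambda$, there is $F\in\BP(\E;\theta,\Lambda)$ with $E\subset F$.
\end{enumerate}
\end{theorem}

At one end of the range, a single intermediate class serves for all values of $M$, and the pieces have proportion $e^{-CM}$. At the other end, $E$ lies in a set whose constants are linear in $M$. The linear bound is optimal for each individual set, and it persists for arbitrary subsets of $E$, which need not be lower regular.

\begin{theorem}\label{t:converse}
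Let $E\in\Reg(C_*)$ and $\E\subset\Reg(C_*)$. Let $A$ be either $E$, or any non-empty subset of $E$ contained in the closure of $\bigcup_{\Gamma\in\E}\Gamma$. For $\eta>0$ and $K>1$, let $M_{\eta,K}(A)\in[1,\infty]$ be the infimum of the packing constants of the $(\eta,K)$-coronizations of $A$ with respect to $\E$. Then
\[M_{\eta,K}(A)\approx\inf\big\{\Lambda/\theta:\ A\subset F\text{ for some }F\in\BP(\E;\theta,\Lambda)\big\},\]
with constants depending only on $d,C_*,\eta,K$.
\end{theorem}

Together with \cite{KS}, this shows that the implication of \cite{BHHLN1} is an equivalence; see Remark \ref{r:equiv}. Next we ask how large a proportion of an intermediate set can lie on one member of $\E$.

\begin{theorem}\label{t:half}
Under the hypotheses of Theorem \ref{t:main} there is $C=C(d,C_*,\eta)$ with the following property. For every $\eps\in(0,1/4]$ and every dyadic cube $Q$ there is $F\in\Reg(C)$ with $\mu(F\cap Q)\ge\eps^{CM}\mu(Q)$, such that for each ball $B$ centered on $F$ some $\Gamma\in\E$ satisfies
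\begin{equation}\label{e:half}
\mu(F\cap\Gamma\cap B)\ge\big(\tfrac12-\eps\big)\,\mu(F\cap B).
\end{equation}
\end{theorem}

The threshold $1/2$ cannot be reached for general families, but for Lipschitz graphs it can be passed. In $\re^n$ we take $\mu=H^d$, where $0<d<n$ is an integer, and we let $\LG(b)$ be the family of graphs of $b$-Lipschitz maps over arbitrary $d$-planes. By \cite{DS1}, a UR set has a $(1,2)$-coronization with respect to $\LG(b)$ for every $b>0$. Hence the next theorem applies to it for every $\eps$.

\begin{theorem}\label{t:euclid}
Let $0<\eps\le1$, and let $E\subset\re^n$, $E\in\Reg(C_*)$, admit a $(1,2)$-coronization with respect to $\LG(\eps/12)$, with packing constant $M$. For every dyadic cube $Q$ of $E$ there is a $(1+\eps)$-bi-Lipschitz homeomorphism $f$ of $\re^n$ with
\[\mu\big(f(\re^d)\cap Q\big)\ge\exp(-CM/\eps)\,\mu(Q),\qquad C=C(n,C_*).\]
\end{theorem}

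Azzam and Schul \cite{AS} obtained big pieces of bi-Lipschitz images of $\re^d$ in $\re^n$, with a bi-Lipschitz constant depending on $E$. Theorem \ref{t:euclid} implies that UR sets have big pieces of surfaces which, in every ball, lie on an almost flat Lipschitz graph except for an arbitrarily small proportion (Corollary \ref{c:vbp}). Surfaces of this kind are studied in \cite{Se,Je}.

One family of planar examples shows that all three rates are sharp.

\begin{theorem}\label{t:sharp}
Let $X=\re^2$, $d=1$, $\mu=H^1$. There are absolute constants $C,c,\eps_0>0$, and for each integer $m\ge4$ a set $E_m\in\Reg(C)$, such that $E_m$ has $(\eta,K)$-coronizations with respect to the family of lines with packing constant at most $C(\eta,K)m$, and the following hold. In each case $B$ is a ball of radius $2$ centered on $E_m$, and $\mu(E_m\cap B)=1$.
\begin{enumerate}
\item[(a)] There is $B$ such that $\mu(F\cap E_m\cap B)\le \exp(1-c(b)\theta m/\Lambda)$ for all $b,\theta,\Lambda$ and all $F\in\BP(\LG(b);\theta,\Lambda)$. Here $c(b)>0$ depends only on $b$.
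\item[(b)] For $0<\eps\le1/4$ there is $B$ such that $\mu(F\cap E_m\cap B)\le(CC'\eps)^{\lfloor m/4\rfloor}$ whenever $F\in\Reg(C')$ satisfies \eqref{e:half}, with $\Gamma$ a line, in each ball centered on $F$.
\item[(c)] For $0<\eps\le\eps_0$ there is $B$ such that $\mu(f(\re)\cap E_m\cap B)\le\exp(-cm/\eps)$ for all $(1+\eps)$-bi-Lipschitz homeomorphisms $f$ of $\re^2$.
\end{enumerate}
\end{theorem}

Letting $\eps\to0$ in (b), we see that $E_4$ does not have big pieces of any uniformly regular family satisfying \eqref{e:half} for lines with $\eps=0$.

There is one parameter that we do not optimize: the lower regularity constant of $F$ in Theorem \ref{t:main} is the one implied by $\theta$. In \cite{BHHLN1} a single constant $C'$ controls both regularity bounds. The class $\BP(\E)(\theta,C')$ defined there equals our $\BP(\E;\theta,C')$ when $\theta C'\ge1$. When $\theta C'<1$ it contains $\BP(\E;1/C',C')$, so Theorem \ref{t:main} still applies, but we do not claim sharpness in that case. We also note that, by the corona decomposition of \cite{BHHLN2}, Theorems \ref{t:main}--\ref{t:half} apply to parabolic uniformly rectifiable sets and regular Lip(1,1/2) graphs.

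Several ingredients come from earlier work. Enlarging a set by localized pieces which are separated in proportion to the smaller of their sizes is the idea of \cite{KS}. Lemma \ref{l:tree} refines the induction of \cite{BHHLN1}, where separated subcubes are also chosen by a covering lemma. Slow spirals are classical, and bi-Lipschitz maps are assembled along a corona decomposition in \cite{AS,DSc,DRS}. The examples are Venetian blinds, as is Hrycak's.

Section \ref{s:prelim} contains definitions and a localization lemma. Theorems \ref{t:main} and \ref{t:converse} are proved in Section \ref{s:main}, by a random removal of subcubes and a selection lemma which serves in both directions. Theorems \ref{t:half}, \ref{t:euclid} and \ref{t:sharp} are proved in Sections \ref{s:half}, \ref{s:euclid} and \ref{s:sharp}.

\section{Preliminaries}\label{s:prelim}

Balls are open. Unless we say otherwise, $c$, $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $d$, $C_*$ and $\eta$. They never depend on $M$.

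\begin{definition}[$d$-regularity]
A non-empty closed set $E$ belongs to $\Reg(C)$ if $C^{-1}r^d\le\mu(E\cap B(x,r))\le Cr^d$ for all $x\in E$ and $r>0$.
\end{definition}

The upper bound then holds for all $x\in X$, with constant $2^dC$. From now on $E\in\Reg(C_*)$ and $\E\subset\Reg(C_*)$.

\subsection{Localization}

\begin{lemma}[{\cite[Lemma 2.2]{BHHLN1}}]\label{l:local}
Let $\Gamma\in\Reg(C_*)$, $y\in\Gamma$ and $\rho>0$. There is a closed set $\Gamma_{y,\rho}$ with $\Gamma\cap B(y,\rho)\subset\Gamma_{y,\rho}\subset\Gamma\cap B(y,3\rho)$, such that $\mu(\Gamma_{y,\rho}\cap B(x,r))\gtrsim r^d$ for $x\in\Gamma_{y,\rho}$ and $0<r\le\rho$.
\end{lemma}

To treat small values of $\theta$ we need a version with little mass off $E$.

\begin{lemma}\label{l:thin}
Let $\Gamma,y,\rho$ be as above and let $0<t\le1$. There is a closed set $\Sigma\subset\Gamma\cap B(y,4\rho)$ such that
\begin{enumerate}
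\item[(a)] $\mu(\Sigma\setminus E)\lesssim t\rho^d$;
\item[(b)] $\mu(\Sigma\cap B(x,r))\gtrsim tr^d$ for $x\in\Sigma$ and $0<r\le\rho$;
\item[(c)] $\dist(z,\Sigma)\le\dist(z,E)$ for $z\in\Gamma\cap B(y,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\Gamma_{y,\rho}$ and let $w(z)=\min\{\rho,\dist(z,E)\}$, a $1$-Lipschitz function. By the $5r$-covering lemma there are points $z_i\in G\setminus E$ such that, with $w_i=w(z_i)$, the balls $B(z_i,w_i/10)$ are disjoint and the balls $B(z_i,w_i/2)$ cover $G\setminus E$. The regularity of $\Gamma$ gives $\sum w_i^d\lesssim\rho^d$. Put
\[G_i=\Gamma_{z_i,\,t^{1/d}w_i/30}\subset B(z_i,w_i/10),\qquad \Sigma=(G\cap E)\cup\bigcup_iG_i.\]
The sets $G_i$ are disjoint from each other and from $E$, and $\mu(G_i)\approx tw_i^d$. This gives (a). Since $\sum w_i^d<\infty$, a limit of points from distinct sets $G_i$ lies in $G\cap E$, so $\Sigma$ is closed. Property (c) is trivial if $z\in E$. Otherwise $z\in B(z_i,w_i/2)$ for some $i$, and $\dist(z,z_i)<w_i/2\le w(z)$.

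To prove (b), suppose first that $z\in G$, $0<s\le\rho$ and $w(z)\le s$. If $B(z_i,w_i/2)$ meets $B(z,s)$, then $w_i\le2s+w_i/2$, and so $B(z_i,w_i/2)\subset B(z,5s)$. Summing over these $i$, we get
\begin{equation}\label{e:thin}
s^d\lesssim\mu(G\cap B(z,s))\lesssim\mu(G\cap E\cap B(z,s))+\sum w_i^d\lesssim t^{-1}\mu(\Sigma\cap B(z,5s)).
\end{equation}
If $x\in G\cap E$, use \eqref{e:thin} with $z=x$ and $s=r/5$. If $x\in G_i$ and $r>10w_i$, use it with $z=z_i$ and $s=r/10$. If $x\in G_i$ and $r\le10w_i$, apply Lemma \ref{l:local} to $G_i$ with the radius $t^{1/d}r/300$.
\end{proof}

\subsection{Dyadic notation}

We fix a dyadic grid $\dd=\bigcup_{k\in\mathbb Z}\dd_k$ on $E$; see \cite{Ch} and \cite[Section 2.2]{BHHLN1}. The $\dd_k$ are nested countable Borel partitions of $E$. For $Q\in\dd_k$ we put $\ell(Q)=2^{-k}$, and then
\[\diam Q\le C_1\ell(Q),\qquad\mu(Q)\approx\ell(Q)^d,\]
with constants depending on $d$ and $C_*$. Consequently a ball of radius $\lambda2^{-k}$ meets at most $C(\lambda)$ cubes of $\dd_k$. Cubes are labelled by their generation, and for cubes $P\subset Q$ means that $P$ is $Q$ or a descendant of $Q$. We write $\widehat Q$ for the parent of $Q$, and
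\[KQ=\{x\in E:\dist(x,Q)\le(K-1)\diam Q\}.\]
For $A\subset E$, let $\dd(A)$ be the family of cubes which meet $A$. It contains the ancestors of each of its members.

\subsection{Corona decompositions and big pieces}

A family $\sbf\subset\dd(A)$ is \emph{semi-coherent} if it has a largest element $Q(\sbf)$, and if $Q\in\sbf$ and $Q\subset R\subset Q(\sbf)$ imply $R\in\sbf$. It is \emph{coherent} if in addition, for each $Q\in\sbf$, either all or none of the children of $Q$ in $\dd(A)$ belong to $\sbf$. A family $\T$ of cubes has \emph{packing constant} $M$ if
\[\sum_{T\in\T,\ T\subset R}\mu(T)\le M\mu(R)\qquad\text{for all }R\in\dd.\]
If $\T$ is non-empty, then $M\ge1$.

\begin{definition}[Coronizations]
An $(\eta,K)$-\emph{coronization} of a non-empty set $A\subset E$ with respect to $\E$, with packing constant $M$, is a partition of $\dd(A)$ into a family of bad cubes and coherent regimes $\sbf$, with two properties. The bad cubes and the cubes $Q(\sbf)$ together have packing constant $M$. For each $\sbf$ there is $\Gamma_\sbf\in\E$ with
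\[\sup_{x\in KQ\cap A}\dist(x,\Gamma_\sbf)<\eta\,\ell(Q)\qquad\text{for all }Q\in\sbf.\]
\end{definition}

For $A=E$ this is the definition used in \cite{BHHLN1}.

\begin{definition}[Big pieces]
A non-empty closed set $F$ belongs to $\BP(\E;\theta,\Lambda)$ if for all $x\in F$ and $r>0$ there is $\Gamma\in\E$ with
\[\theta r^d\le\mu(F\cap\Gamma\cap B(x,r))\le\mu(F\cap B(x,r))\le\Lambda r^d.\]
In particular $F\in\Reg(\max\{\Lambda,1/\theta\})$.
\end{definition}

Our constructions use less than a coronization. A \emph{weak coronization} of $A$ with constant $M$ is a partition of $\dd(A)$ into semi-coherent regimes $\sbf$, with sets $\Gamma_\sbf\in\E$, such that $\dist(Q,\Gamma_\sbf)\le\eta\ell(Q)$ for $Q\in\sbf$, and such that $\T=\{Q(\sbf)\}$ has packing constant $M$.

\begin{lemma}\label{l:weak}
Let $A$ be as in Theorem \ref{t:converse}. If $A$ has an $(\eta,K)$-coronization with packing constant $M$, then it has a weak coronization with constant $M$.
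\end{lemma}

\begin{proof}
Make each bad cube $Q$ a regime by itself. We need $\Gamma\in\E$ with $\dist(Q,\Gamma)\le\eta\ell(Q)$. This is clear if $A$ lies in the closure of $\bigcup_{\Gamma\in\E}\Gamma$. If $A=E$, the packing condition shows that almost every $x\in Q$ lies in only finitely many subcubes of $Q$ which are bad or of the form $Q(\sbf)$. All small cubes containing such a point belong to one regime $\sbf$. Hence $x\in\Gamma_\sbf$, and $\Gamma_\sbf$ meets $Q$.
\end{proof}

Given a weak coronization and $Q\in\sbf$, we write $\Gamma_Q=\Gamma_\sbf$ and $s_Q=C_2\ell(Q)$, where $C_2=C_1+\eta+1$. We fix a point
\begin{equation}\label{e:yQ}
y_Q\in\Gamma_Q\quad\text{with}\quad Q\subset B(y_Q,s_Q).
\end{equation}
If $P\subset Q$, then $\dist(y_P,y_Q)<s_P+s_Q\le2s_Q$.

\section{Proofs of Theorems \ref{t:main} and \ref{t:converse}}\label{s:main}

\subsection{Preliminary observations}

The first lemma selects separated pieces. We use an extra index $\infty$, with $\ell(\infty)=s_\infty=\infty$.

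\begin{lemma}\label{l:select}
Let $A\subset E$ and $H,\lambda>0$. Suppose that $\Sigma_\infty\subset X$ and $\Sigma_Q\subset\{x:\dist(x,Q)\le\lambda\ell(Q)\}$, $Q\in\dd(A)$, are non-empty sets. There is a family $\PP\subset\dd(A)\cup\{\infty\}$, containing $\infty$, such that
\begin{enumerate}
\item[(i)] $\dist(\Sigma_P,\Sigma_{P'})\ge H\min\{\ell(P),\ell(P')\}$ for distinct $P,P'\in\PP$;
\item[(ii)] for each $Q\in\dd(A)$ there is $P\in\PP$ with $\ell(P)\ge\ell(Q)$ and $\dist(\Sigma_P,\Sigma_Q)<H\ell(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j\in\mathbb N$. Accept $\infty$, and then run through the generations $k=-j,-j+1,\dots$, taking the cubes of each generation in some order. Accept $Q\in\dd(A)$ if $\dist(\Sigma_Q,\Sigma_P)\ge H\ell(Q)$ for all $P$ accepted earlier. The resulting family $\PP_j$ satisfies (i), and it satisfies (ii) when $\ell(Q)\le2^j$.

If $P\ne\infty$ is given by (ii) for a cube $Q$, then by (i)
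\[H\ell(Q)\le H\ell(P)\le\dist(\Sigma_P,\Sigma_\infty)\le H\ell(Q)+\diam\Sigma_Q+\dist(\Sigma_Q,\Sigma_\infty).\]
Thus $P$ belongs to a finite family which depends on $Q$ but not on $j$. Along a subsequence, the indicator functions of the $\PP_j$ converge pointwise on the countable set $\dd(A)$. The limit family satisfies (i) and (ii).
\end{proof}

The second lemma trades measure for a smaller packing constant.

\begin{lemma}\label{l:random}
Suppose that $E$ has a weak coronization with constant $M$. For each $Q_0\in\dd$ and each integer $L\ge1$ there is a Borel set $A\subset Q_0$ with $\mu(A)\ge2^{-M/L}\mu(Q_0)$ which has a weak coronization with constant $C_3L$. Here $C_3=C_3(d,C_*)\ge1$.
\end{lemma}

\begin{proof}
For $T\in\T$ with $T\subset Q_0$, let $g(T)$ be the number of $T'\in\T$ with $T\subset T'\subset Q_0$. Call $T$ \emph{marked} if $L$ divides $g(T)$. Let $\nu(x)$ be the number of $T\in\T$ with $x\in T\subset Q_0$. Then $\int_{Q_0}\nu\,d\mu\le M\mu(Q_0)$, and $x$ lies in at most $\nu(x)/L$ marked cubes.

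Fix $k_0=k_0(d,C_*)$ so that every cube has at least two descendants $k_0$ generations below it. For each marked $T$ choose one such descendant $T^\circ$, uniformly at random and independently. Put $A=Q_0\setminus\bigcup T^\circ$. A point $x\in Q_0$ belongs to $A$ with probability at least $2^{-\nu(x)/L}$. By Fubini's theorem and Jensen's inequality, the expectation of $\mu(A)$ is at least
\[\int_{Q_0}2^{-\nu/L}\,d\mu\ge2^{-M/L}\mu(Q_0).\]
Fix a choice for which $\mu(A)$ is at least this large. The non-empty families $\sbf\cap\dd(A)$ are semi-coherent, so it remains to bound the packing constant of $\T\cap\dd(A)$.

Suppose that $T'\subset T$ are marked cubes in $\dd(A)$ whose chosen descendants intersect. Then $T'$ meets $T^\circ$. It is not contained in $T^\circ$, because it meets $A$. Hence $\ell(T')>2^{-k_0}\ell(T)$. It follows that the cubes $T^\circ$, for marked $T\in\dd(A)$, have overlap at most $k_0$. Since $\mu(T^\circ)\approx\mu(T)$, the marked cubes in $\dd(A)$ have packing constant $C$.

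Now let $x\in R\subset Q_0$. On the cubes $T\in\T\cap\dd(A)$ with $x\in T\subset R$, the function $g$ takes consecutive values. If $p$ of these cubes are marked, there are at most $L(p+1)$ of them in all. Integration over $R$ gives
\[\sum_{T\in\T\cap\dd(A),\ T\subset R}\mu(T)\lesssim L\mu(R).\]
The cubes of $\dd(A)$ which are not subcubes of $Q_0$ are ancestors of $Q_0$. They add only a geometric series to any packing sum.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proposition}\label{p:envelope}
There is $C_4=C_4(d,C_*,\eta)\ge1$ with the following property. If $A\subset E$ has a weak coronization with constant $M$, and if $\theta\le1/C_4$ and $\Lambda\ge C_4(1+\theta M)$, then $A\subset F$ for some $F\in\BP(\E;\theta,\Lambda)$.
\end{proposition}

\begin{proof}
It suffices to find, for each $t\in(0,1]$, a set $F\supset A$ in $\BP(\E;ct,C(1+tM))$. For $Q\in\dd(A)$, let $\Sigma_Q$ be the set given by Lemma \ref{l:thin} for $\Gamma_Q$, $y_Q$, $\rho=2s_Q$ and $t$. Every point of $\Sigma_Q$ is at distance less than $9s_Q$ from every point of $Q$. Let $\Sigma_\infty=\Gamma_\infty$ be any member of $\E$. Apply Lemma \ref{l:select} with $H=2C_2$, so that $H\ell(Q)=2s_Q$, and put
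\[F=\overline A\cup\bigcup_{P\in\PP}\Sigma_P.\]

\smallskip\noindent\textbf{The cubes of $\PP$ have packing constant $2M$.}
Suppose that $Q$ is a proper descendant of $P$ in the same regime. Then $y_Q\in\Gamma_P\cap B(y_P,2s_P)$. By Lemma \ref{l:thin}(c), the distances from $y_Q$ to $\Sigma_P$ and to $\Sigma_Q$ are both at most $\dist(y_Q,E)<s_Q$. By (i), $P$ and $Q$ cannot both belong to $\PP$. So the selected cubes of any one regime are pairwise disjoint. A regime containing a subcube of $R$ either has $Q(\sbf)\subset R$ or contains $R$. Therefore
\[\sum_{P\in\PP,\ P\subset R}\mu(P)\le\mu(R)+\sum_{Q(\sbf)\subset R}\mu(Q(\sbf))\le2M\mu(R).\]

\smallskip\noindent\textbf{$F$ is closed.}
For $P\in\PP\setminus\{\infty\}$ we have $\dist(\Sigma_P,\Sigma_\infty)\ge2s_P$. Hence, for each $s>0$, a ball meets only finitely many selected pieces with $s_P\ge s$. Since $\Sigma_P$ lies within $9s_P$ of $A$, a limit of points from distinct pieces belongs to $\overline A$.

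\smallskip\noindent\textbf{Upper regularity.}
Consider a ball $B(x,r)$. By (i), it meets at most one selected piece with $s_P\ge r$. This piece and $E$ contribute at most $Cr^d$ to $\mu(F\cap B(x,r))$. For any other selected piece meeting the ball, $\ell(P)<r$ and $P\subset B(x,10r)$. These cubes $P$ lie in a bounded number of cubes $R$ with $r\le\ell(R)<2r$. By Lemma \ref{l:thin}(a) and the packing bound, the corresponding sets $\Sigma_P\setminus E$ have total measure at most $CtMr^d$.

\smallskip\noindent\textbf{Big pieces.}
Let $x\in F$ and $r>0$. Consider the generation for which the common value $s$ of the numbers $s_Q$ lies in $(r/100,r/50]$. We claim that there are $P\in\PP$ with $s_P\ge s$ and $z\in\Sigma_P$ with $\dist(x,z)<20s$. If $x$ lies in a selected piece with $s_P\ge s$, take $z=x$. Otherwise $\dist(x,A)<9s$, so $\dist(x,Q)<9s$ for some $Q\in\dd(A)$ of this generation. Then $\Sigma_Q\subset B(x,18s)$, and (ii) proves the claim. Now $B(z,s)\subset B(x,r)$, and Lemma \ref{l:thin}(b), or the regularity of $\Gamma_\infty$, gives
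\[\mu(F\cap\Gamma_P\cap B(x,r))\ge\mu(\Sigma_P\cap B(z,s))\gtrsim tr^d.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $C_0=4C_3C_4$. Part (ii) follows from Lemma \ref{l:weak} and Proposition \ref{p:envelope}, with $A=E$. For (i), apply Lemma \ref{l:random} to $Q$ with
\[L=\Big\lfloor\frac{\Lambda}{2C_3C_4\theta}\Big\rfloor\ge\frac{\Lambda}{C_0\theta}\ge1.\]
The resulting set $A$ satisfies $\mu(A)\ge\exp(-C_0\theta M/\Lambda)\mu(Q)$. Since $C_4(1+\theta C_3L)\le\Lambda$, Proposition \ref{p:envelope} gives $F\in\BP(\E;\theta,\Lambda)$ containing $A$.
\end{proof}

\subsection{Proof of Theorem \ref{t:converse}}

Lemma \ref{l:weak} and Proposition \ref{p:envelope}, with $\theta=1/C_4$, show that the infimum of $\Lambda/\theta$ is at most $CM_{\eta,K}(A)$. For the converse, suppose that $A\subset F\in\BP(\E;\theta,\Lambda)$. Note that $\Lambda/\theta\ge1$. In this proof constants may also depend on $K$.

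For $Q\in\dd(A)$ choose $a_Q\in Q\cap A$, and choose $\Gamma^Q\in\E$ such that
\[\Sigma_Q:=F\cap\Gamma^Q\cap B(a_Q,\ell(Q))\quad\text{satisfies}\quad\mu(\Sigma_Q)\ge\theta\ell(Q)^d.\]
Let $\Sigma_\infty=\{a\}$ for some $a\in A$, and let $\PP$ be given by Lemma \ref{l:select} with $H=1$. Put
\[C_5=(K+4)C_1+2,\qquad B_Q=B\big(a_{\widehat Q},C_5\ell(Q)\big).\]
Then $B_Q$ contains the $\ell(Q)$-neighborhood of $KQ$, and $B_Q\subset B_{\widehat Q}$. Let $\kappa$ be the largest integer power of $2$ with $(C_1+2)\kappa\le\frac12\min\{\eta,1\}$. Call $Q\in\dd(A)$ \emph{bad} if $a\in B_Q$, or if $B_Q$ meets $\Sigma_P$ for some $P\in\PP$ with
\begin{equation}\label{e:witness}
\kappa\ell(Q)\le\ell(P)\le2C_5\ell(Q).
\end{equation}
Otherwise call $Q$ \emph{good}. Siblings are all good or all bad, and every cube has a bad ancestor.

\smallskip\noindent\textbf{Packing.}
In each generation only a bounded number of cubes have $a\in B_Q$, so these cubes have packing constant $C$. To each other bad cube $Q\subset R$ assign some $P$ as in \eqref{e:witness}. Each $P$ is assigned a bounded number of times. Moreover $\mu(Q)\lesssim\mu(\Sigma_P)/\theta$ and $\Sigma_P\subset F\cap B(a_R,C\ell(R))$. The selected pieces are disjoint, so the bad cubes have packing constant $C\Lambda/\theta$.

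For each good cube $T$ with a bad parent, let $\sbf(T)$ consist of the cubes $Q\in\dd(A)$, $Q\subset T$, such that all $R$ with $Q\subset R\subset T$ are good. These regimes are coherent and partition the good cubes. Their largest elements are children of bad cubes, so they also have packing constant $C\Lambda/\theta$.

\smallskip\noindent\textbf{Approximation.}
Let $Q$ be good and let $x\in KQ\cap A$. Apply (ii) to the cube of length $\kappa\ell(Q)$ containing $x$. We obtain $P\in\PP$ with $\ell(P)\ge\kappa\ell(Q)$ and
\begin{equation}\label{e:close}
\dist(x,\Sigma_P)\le(C_1+2)\kappa\ell(Q)\le\tfrac12\min\{\eta,1\}\,\ell(Q).
\end{equation}
In particular $\Sigma_P$ meets $B_Q$. Since $Q$ is good, $P\ne\infty$ and $\ell(P)>2C_5\ell(Q)$. By (i), only one selected piece of this size can meet $B_Q$. Hence $P=P(Q)$ does not depend on $x$.

Suppose that $\widehat Q$ is good as well. The piece $\Sigma_{P(Q)}$ meets $B_{\widehat Q}$, and $\ell(P(Q))\ge\kappa\ell(\widehat Q)$. It follows that $\ell(P(Q))>2C_5\ell(\widehat Q)$, and so $P(Q)=P(\widehat Q)$. Thus $P(Q)$ is constant on each regime. By \eqref{e:close} we may take $\Gamma_\sbf=\Gamma^{P(Q)}$. \qed

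\begin{remark}\label{r:equiv}
For $E\in\Reg(C_*)$ and $j\ge2$ the following are equivalent: $E$ has an $(\eta,K)$-coronization with respect to $\E$ for some $\eta,K$; it has one for all $\eta,K$; $E\in\BP^j(\E)$. Indeed, the first property implies the third by Theorem \ref{t:main}. By \cite[Theorem 3.1 and Corollary 3.2]{KS}, a set in $\BP^j(\E)$ lies in a regular set in $\BP(\E)$, so Theorem \ref{t:converse} gives the second property. The results of \cite{KS} are stated for $\mu=H^d$. This is enough, because $\mu$ and $H^d$ are comparable on every set in $\Reg(C)$.
\end{remark}

\section{Proof of Theorem \ref{t:half}}\label{s:half}

Fix a weak coronization of $E$ with constant $M$, and recall \eqref{e:yQ}.

\subsection{Separated trees}

Let $0<\delta\le1/50$. A \emph{$\delta$-tree} is a finite rooted tree of cubes with the following properties. The successors of a cube $Q$ are pairwise disjoint proper descendants of $Q$. Writing $r_P=\dist(y_P,\Gamma_Q)$ for a successor $P$ of $Q$, we have
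\begin{equation}\label{e:tree}
s_P\le\delta r_P,\qquad\dist(y_P,y_{P'})\ge\delta^{-1}(r_P+r_{P'})
\end{equation}
for each successor $P$ of $Q$ and each other successor $P'$ of $Q$. Note that automatically
\begin{equation}\label{e:near}
r_P\le\dist(y_P,y_Q)<2s_Q.
\end{equation}
If $Q$ has no successors, put $A_Q=Q\cap\Gamma_Q$. Otherwise let $A_Q$ be the union of the sets $A_P$ over the successors of $Q$.

\begin{lemma}\label{l:tree}
Every $Q\in\dd$ is the root of a $\delta$-tree with $\mu(A_Q)\ge\delta^{CM}\mu(Q)$.
\end{lemma}

\begin{proof}
Let $\mut(Q)=\mu(Q)^{-1}\sum\mu(T)$, where the sum is over the proper descendants $T\in\T$ of $Q$. Then $0\le\mut(Q)\le M$. We prove, by induction on $\lfloor4\mut(Q)\rfloor$, that there is a $\delta$-tree with
\begin{equation}\label{e:ind}
\mu(A_Q)\ge\tfrac12e^{-\lambda\mut(Q)}\mu(Q).
\end{equation}
Here $\lambda$ is chosen below and satisfies $1\le\lambda\lesssim\log(1/\delta)$. This suffices, since $M\ge1$.

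Write $\mut=\mut(Q)$ and $t=\frac12e^{-\lambda\mut}$. If $\mu(Q\cap\Gamma_Q)\ge t\mu(Q)$, the tree $\{Q\}$ will do. So assume that $W=Q\setminus\Gamma_Q$ satisfies $\mu(W)>(1-t)\mu(Q)$.

For $P\subset Q$ put $r_P=\dist(y_P,\Gamma_Q)$, and let $\W$ be the family of maximal cubes $P\subset Q$ with $s_P\le\delta r_P$. Since $\Gamma_Q$ is closed, $\W$ is a partition of $W$. A cube $P\in\W$ is not in the regime of $Q$, because $y_P\notin\Gamma_Q$. By semi-coherence, $P$ lies in a cube of $\T$ which is a proper descendant of $Q$. Hence
\[\sum_{P\in\W}(1+\mut(P))\mu(P)\le\mut\,\mu(Q)\le\mut(1+2t)\mu(W)\le\big(\mut+\tfrac12\big)\mu(W),\]
where we used $\mut e^{-\lambda\mut}\le1/2$. So the average of $\mut-\mut(P)$ over $W$ is at least $1/2$.

For $j\ge1$ let $\W_j=\{P\in\W:\mut(P)\le\mut-j/4\}$, and let $W_j$ be the union of these cubes. Since $4(\mut-\mut(P))\le1+\#\{j\ge1:P\in\W_j\}$, we get $\sum_{j\ge1}\mu(W_j)\ge\mu(W)$. Fix $j\ge1$ with $\mu(W_j)\ge2^{-j}\mu(W)$. In particular the present case cannot occur when $\mut<1/4$, which starts the induction.

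For $P\in\W$, maximality gives $2s_P>\delta r_{\widehat P}\ge\delta(r_P-3s_P)$, so $r_P\le3s_P/\delta$. Consequently
\[\mu\big(E\cap B(y_P,10r_P/\delta)\big)\lesssim\delta^{-2d}\mu(P).\]
Apply the $5r$-covering lemma to the balls $B(y_P,2r_P/\delta)$, $P\in\W_j$, and pass to a finite subfamily. We obtain a finite family $\W'\subset\W_j$ for which these balls are disjoint and
\[\sum_{P\in\W'}\mu(P)\ge c_1\delta^{2d}2^{-j}\mu(Q),\]
with $c_1=c_1(d,C_*,\eta)\in(0,1]$. Disjointness implies the second condition in \eqref{e:tree}. Take the cubes of $\W'$ as the successors of $Q$, and attach to each of them the tree given by the induction hypothesis. Define $\lambda$ by $e^{\lambda/4}=2/(c_1\delta^{2d})$. Then
\[\mu(A_Q)\ge\tfrac12e^{-\lambda\mut}\,e^{\lambda j/4}\,c_1\delta^{2d}2^{-j}\mu(Q)\ge\tfrac12e^{-\lambda\mut}\mu(Q),\]
which is \eqref{e:ind}.
\end{proof}

\subsection{Construction of the intermediate set}

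Let $Q_0$ be the given cube, and take the $\delta$-tree of Lemma \ref{l:tree} with root $Q_0$. We assume that $\delta$ is smaller than a suitable constant $c$. Put $r_{Q_0}=\infty$ and $\Sigma_{Q_0}=\Gamma_{Q_0}$. For every other cube $P$ of the tree, let $\Sigma_P=(\Gamma_P)_{y_P,r_P/10}$ be given by Lemma \ref{l:local}. Let $F_Q$ be the union of the sets $\Sigma_P$ over the cubes $P\subset Q$ of the tree, and let $F=F_{Q_0}$.

The set $F$ is closed. It contains $A_{Q_0}$, because $P\cap\Gamma_P\subset\Sigma_P$. By \eqref{e:tree}, \eqref{e:near} and induction from the leaves,
\begin{equation}\label{e:FP}
F_P\subset B(y_P,r_P/2)\qquad\text{for }P\ne Q_0.
\end{equation}

\smallskip\noindent\textbf{Successors are sparse.}
Suppose that $B(x,r)$ meets $B(y_P,r_P)$ for at least two successors $P$ of $Q$. For any two of them, $\delta^{-1}(r_P+r_{P'})\le2r+r_P+r_{P'}$, so $r_P/\delta\le3r$. The corresponding balls $B(y_P,r_P/\delta)$ are disjoint and lie in $B(x,5r)$. Each contains a ball of radius $r_P/(2\delta)$ centered on $\Gamma_Q$. Summing over these successors, we get
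\begin{equation}\label{e:sparse}
\sum r_P^d\lesssim\delta^dr^d.
\end{equation}
Apply this to $B(y_Q,2s_Q)$, or use \eqref{e:near} if there is only one successor. We see that the sum of $r_P^d$ over all successors of $Q$ is at most $Cs_Q^d\le C\delta^dr_Q^d$. For small $\delta$, induction from the leaves now gives
\begin{equation}\label{e:mass}
\mu(F_P)\le2C_*r_P^d,\qquad\mu(F_P\setminus\Sigma_P)\lesssim\delta^dr_P^d\qquad\text{for }P\ne Q_0.
\end{equation}

\smallskip\noindent\textbf{Two members of $\E$ suffice.}
We claim that for every cube $Q$ of the tree and every ball $B$ of radius $r$ there are $\Gamma,\Gamma'\in\E$ with
\begin{equation}\label{e:two}
\mu\big((F_Q\cap B)\setminus(\Gamma\cup\Gamma')\big)\le C\delta^dr^d.
\end{equation}
We again argue from the leaves. If $B$ meets $F_P$ for no successor $P$ of $Q$, or for at least two, take $\Gamma=\Gamma'=\Gamma_Q$ and use \eqref{e:FP}--\eqref{e:mass}. Suppose that $B$ meets exactly one such set $F_P$. If $B$ misses $\Sigma_Q$, then $F_Q\cap B=F_P\cap B$, and the claim for $P$ applies with the same constant. If $B$ meets $\Sigma_Q$, then $r_P\le4r$ by \eqref{e:FP} and the definition of $r_P$. In this case take $\Gamma=\Gamma_Q$ and $\Gamma'=\Gamma_P$, and use the second bound in \eqref{e:mass}. This proves \eqref{e:two}. In particular $F$ is upper regular with constant $C$.

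\smallskip\noindent\textbf{Lower regularity.}
Let $x\in\Sigma_P$ and $r>0$. Let $Q$ be the smallest cube of the tree with $P\subset Q$ and $r_Q\ge r/4$. If $Q=P$, put $z=x$. Otherwise the successor $P'$ of $Q$ which contains $P$ has $r_{P'}<r/4$, and we choose $z\in\Gamma_Q$ with $\dist(z,y_{P'})<\frac32r_{P'}$. By \eqref{e:FP} and \eqref{e:near},
\[\dist(z,x)<2r_{P'}<r/2,\qquad\dist(z,y_Q)<5s_Q\le r_Q/10.\]
In both cases $z\in\Sigma_Q$, and so
\[\mu(F\cap B(x,r))\ge\mu(\Sigma_Q\cap B(z,r/40))\gtrsim r^d.\]

We have shown that $F\in\Reg(C)$, with $C$ independent of $\delta$. Take $\delta=c\eps^{1/d}$ with $c$ small. By \eqref{e:two}, in each ball centered on $F$ two members of $\E$ cover all but a proportion $\eps$ of $F$. One of them satisfies \eqref{e:half}. Finally, $\mu(F\cap Q_0)\ge\mu(A_{Q_0})\ge\eps^{CM}\mu(Q_0)$ by Lemma \ref{l:tree}. \qed

\section{Applications to uniform rectifiability}\label{s:euclid}

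In this section $X=\re^n$ and $\mu=H^d$, and constants may depend on $n$. Let $\HH_\eps$ be the set of homeomorphisms $f$ of $\re^n$ such that $f$ and $f^{-1}$ are $(1+\eps)$-Lipschitz. We need three elementary facts. The last goes back to F. John \cite{Jo}.

\begin{lemma}\label{l:maps}
Let $0<\eps\le1$ and $J=e^{\pi/\eps}$.
\begin{enumerate}
\item[(a)] Let $f\in\HH_\eps$ agree with an isometry on each of the disjoint closed balls $B_1,\dots,B_k$, and let $g_i\in\HH_\eps$ be the identity outside $B_i$. Then $f\circ g_1\circ\dots\circ g_k\in\HH_\eps$.
\item[(b)] For each $O\in SO(n)$ there is $g\in\HH_\eps$ which equals $O$ on $\overline B(0,1)$ and is the identity outside $B(0,J)$.
\item[(c)] For $f\in\HH_\eps$ and each closed ball of radius $r$ there is an isometry $U$ with $|f-U|\le C\eps r$ on that ball.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $g_i$ maps $B_i$ onto itself. The composition equals $f\circ g_i$ on $B_i$, where it is $(1+\eps)$-Lipschitz, and it equals $f$ elsewhere. The balls cut any segment into finitely many parts, so the composition is $(1+\eps)$-Lipschitz. The same argument, with the balls $f(B_i)$, applies to the inverse.

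(b) Write $O=e^S$, with $S$ skew-symmetric and $\|S\|\le\pi$. Let $\tau(r)$ equal $1$ for $r\le1$, $1-\log r/\log J$ for $1\le r\le J$, and $0$ for $r\ge J$. The map $g(x)=e^{\tau(|x|)S}x$ satisfies $\|Dg\|\le1+\pi/\log J=1+\eps$. Its inverse is obtained by replacing $S$ with $-S$.

(c) We may assume that the ball is $\overline B(0,1)$, that $f(0)=0$, and that $\eps$ is small. By polarization, $|\langle f(x),f(y)\rangle-\langle x,y\rangle|\le C\eps$ on the ball. Hence the vectors $f(e_i)$ are within $C\eps$ of an orthonormal basis $Ue_i$, and then $|\langle f(x),Ue_i\rangle-x_i|\le C\eps$ for each $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:euclid}]
Put $\sigma=\eps/12$, $D=4+1/\sigma$ and $\delta=1/(JD)$. Then $\delta\le\min\{\sigma,1/50\}$ and $\log(1/\delta)\lesssim1/\eps$. Lemmas \ref{l:weak} and \ref{l:tree} give a $\delta$-tree, rooted at the given cube $Q_0$, with $\mu(A_{Q_0})\ge e^{-CM/\eps}\mu(Q_0)$.

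For $Q$ in the tree, let $V_Q$ be the $d$-plane through $y_Q$ parallel to the plane over which $\Gamma_Q$ is a graph. We construct, by induction from the leaves, a map
\[h_Q\in\HH_\eps\quad\text{with}\quad h_Q(A_Q)\subset V_Q,\quad h_Q=\mathrm{id}\text{ outside }B(y_Q,Ds_Q).\]
The theorem then follows on composing $h_{Q_0}^{-1}$ with an isometry which takes $\re^d$ to $V_{Q_0}$.

Let $\Pi$ be the orthogonal projection onto the directions normal to $V_Q$. Then $|\Pi(z-z')|\le\sigma|z-z'|$ for $z,z'\in\Gamma_Q$. For each successor $P$ of $Q$ put $B_P=\overline B(y_P,r_P)$. These balls are disjoint and lie in $B(y_Q,4s_Q)$. Define $\varphi=0$ outside $B(y_Q,Ds_Q)$, and
\[
\varphi(x)=
\begin{cases}
\Pi(x-y_Q)&\text{for }x\in A_Q,\text{ if $Q$ has no successors},\\
\Pi(y_P-y_Q)&\text{for }x\in B_P,\text{ if $P$ is a successor of $Q$}.
\end{cases}
\]
We check that $\varphi$ is $6\sigma$-Lipschitz on its domain. At the points in the display we have $|\varphi|\le2s_Q$, and these points are at distance at least $s_Q/\sigma$ from the complement of $B(y_Q,Ds_Q)$. If $Q$ has no successors, then $A_Q\subset\Gamma_Q$, so $\varphi$ is $\sigma$-Lipschitz on $A_Q$. If $P\ne P'$ are successors, we compare $y_P$ and $y_{P'}$ with nearest points of $\Gamma_Q$. By \eqref{e:tree},
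\[|\Pi(y_P-y_{P'})|\le\sigma|y_P-y_{P'}|+2(r_P+r_{P'})\le3\sigma|y_P-y_{P'}|\le6\sigma\dist(B_P,B_{P'}).\]
By Kirszbraun's theorem, $\varphi$ extends to an $(\eps/2)$-Lipschitz map of $\re^n$. Hence $f_Q=\mathrm{id}-\varphi$ belongs to $\HH_\eps$. If $Q$ has no successors, take $h_Q=f_Q$.

Otherwise let $P$ be a successor, and let $V_P'$ be the plane through $y_P$ parallel to $V_Q$. Since $JDs_P\le r_P$, Lemma \ref{l:maps}(b) gives $g_P\in\HH_\eps$ which is the identity outside $B_P$, and which on $\overline B(y_P,Ds_P)$ is a rotation about $y_P$ taking $V_P$ to $V_P'$. By Lemma \ref{l:maps}(a), $g_P\circ h_P\in\HH_\eps$. This map is the identity outside $B_P$, and it sends $A_P$ into $V_P'\cap B_P$. On $B_P$, the map $f_Q$ is a translation which takes $V_P'$ to $V_Q$. Let $h_Q$ be the composition of all the maps $g_P\circ h_P$, followed by $f_Q$. By Lemma \ref{l:maps}(a) again, $h_Q\in\HH_\eps$, and it has the other required properties.
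\end{proof}

\begin{corollary}\label{c:vbp}
Let $E\in\Reg(C_*)$ be uniformly rectifiable and let $\gamma>0$. Then $E$ has big pieces of sets $F\in\Reg(C(n))$ with the following property: for each ball $B$ centered on $F$ there is $\Gamma\in\LG(\gamma)$ with $\mu(F\cap\Gamma\cap B)\ge(1-\gamma)\mu(F\cap B)$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:euclid}, it suffices to check the property for $F=f(\re^d)$, where $f\in\HH_\eps$ and $\eps$ is small. We use the maximal function argument familiar from \cite{Se}. By scaling and Lemma \ref{l:maps}(c), we may assume that $B=B(f(0),1)$ and that $u=f-\mathrm{id}$ satisfies $|u|\le C\eps$ on $\overline B(0,10)$. Almost everywhere on $\re^d$,
\[\sum_{i\le d}|\partial_iu|^2=\sum_{i\le d}\big(|\partial_if|^2-1-2\partial_iu_i\big)\le3d\eps-2\sum_{i\le d}\partial_iu_i.\]
By the divergence theorem, the integral of the left side over $\re^d\cap B(0,10)$ is at most $C\eps$.

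Let $u^*$ be the Hardy--Littlewood maximal function on $\re^d$ of $|\nabla u|\mathbf 1_{B(0,10)}$, where $\nabla$ is the gradient along $\re^d$. For $x,y\in\re^d\cap B(0,2)$ we have the standard bound $|u(x)-u(y)|\le C|x-y|(u^*(x)+u^*(y))$. So $u$ is $C\eps^{1/4}$-Lipschitz on the set $G$ of points of $\re^d\cap B(0,2)$ where $u^*\le\eps^{1/4}$. The rest of $\re^d\cap B(0,2)$ has measure at most $C\eps^{1/2}$. Hence $f(G)$ lies on a graph in $\LG(C\eps^{1/4})$, and it covers $F\cap B$ up to measure $C\eps^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

In this section constants are absolute unless we indicate otherwise.

\subsection{The examples}

Identify $\re^2$ with $\mathbb C$. Let $I=[-\frac12,\frac12]$ and $R=[-1,1]\times[-\frac14,\frac14]$. For an integer $N\ge8$ put
\[\phi_j(z)=a_j+\frac{iz}{N},\qquad a_j=\frac{j-1/2}{N}-\frac12,\qquad1\le j\le N.\]
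For a word $w=j_1\dots j_k$ let $\phi_w=\phi_{j_1}\circ\dots\circ\phi_{j_k}$, $I_w=\phi_w(I)$, $R_w=\phi_w(R)$ and $\ell(w)=N^{-k}$. The rectangles $R_1,\dots,R_N$ lie in $I\times[-\frac1N,\frac1N]$, and the $\frac18$-neighborhood of this strip lies in $R$. Distinct rectangles of generation $k$ are at distance at least $N^{-k}/2$. Define
\[Z=Z_{m,N}=\bigcup_{|w|=m}I_w.\]
For $|w|\le m$ we have $Z\cap R_w=\phi_w(Z_{m-|w|,N})$ and $\mu(Z\cap R_w)=\ell(w)$. Moreover,
\begin{equation}\label{e:inner}
B(x,\ell(w)/8)\subset R_w\qquad\text{for }x\in Z\cap R_w.
\end{equation}

We have $\mu(Z\cap B(x,r))\approx r$ for $x\in Z$ and $r\le1$. To see this, let $w$ be the longest word with $|w|\le m$, $x\in R_w$ and $\ell(w)\ge r$. The ball meets a bounded number of rectangles of generation $|w|$. If $|w|=m$, the claim is clear. Otherwise, in each of them the ball meets at most $CrN/\ell(w)$ rectangles of the next generation, while $B(x,5r)$ contains at least $rN/\ell(w)$ such rectangles. Each of these carries measure $\ell(w)/N$, and the claim follows. Hence the sets
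\[E_m=(\re+5i)\cup\bigcup_{N\ge8}(Z_{m,N}+10N),\qquad m\ge0,\]
belong to $\Reg(C)$.

We claim that $E_0\cup\dots\cup E_m\in\BP(\{\text{lines}\};c,C(m+1))$. The upper bound is clear. For $x\in I_w$ and $r\le1$, let $v$ be the longest prefix of $w$ with $\ell(v)\ge r/2$. Either $v=w$, or $\dist(x,I_v)\le\ell(v)/N<r/2$. So $\mu(I_v\cap B(x,r))\ge r/2$. Radii $1<r<12$ reduce to $r=1$. For $r\ge12$, and for points of $\re+5i$, we use the line $\re+5i$. This proves the claim, and Theorem \ref{t:converse} now gives the required coronizations of $E_m$.

A ball of radius $2$ centered on $Z_{m,N}+10N$ meets $E_m$ exactly in that set. So it remains to bound $\mu(F\cap Z)$, for a suitable $N$, in each of the three cases. Call a word $w$, or its rectangle, \emph{alive} if $|w|\le m$ and $F\cap Z\cap R_w$ is non-empty. Suppose that we can find $p$ and $\rho$ such that, for every $m\ge p$ and every $F$ in the class under consideration,
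\begin{equation}\label{e:alive}
\text{at most $\rho N^p$ words of length $p$ are alive.}
\end{equation}
The three classes are invariant under similarities. We may therefore iterate \eqref{e:alive}, and obtain $\mu(F\cap Z)\le\rho^{\lfloor m/p\rfloor}$ for all $m$. In proving \eqref{e:alive} we may assume that $F$ meets $Z$.

\subsection{Proof of (a)}

Take $N=8$. There is $q=q(b)$ such that each $\Gamma\in\LG(b)$ misses some rectangle of generation $q$. Otherwise, by compactness, some $\Gamma\in\LG(b)$ would contain the self-similar set $Z_\infty=\bigcap_k\bigcup_{|w|=k}R_w$. This set has positive length, so $\Gamma$ would have a tangent line at one of its points. Rescaling the rectangles which contain that point, we would find that $Z_\infty$ lies on a line. This is impossible, since $Z_\infty$ contains a scaled copy of itself turned through a right angle. Iterating the property of $q$, we obtain
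\begin{equation}\label{e:porous}
\sum\big\{\ell(u):u\text{ extends }w,\ R_u\text{ meets }\Gamma\big\}\le qN^q\ell(w)
\end{equation}
for every word $w$ and every $\Gamma\in\LG(b)$.

Let $F\in\BP(\LG(b);\theta,\Lambda)$. By \eqref{e:inner}, for each alive $w$ there is $\Gamma_w\in\LG(b)$ with $\mu(F\cap\Gamma_w\cap R_w)\ge\theta\ell(w)/8$. Define a family $\mathcal J$ of words recursively. It contains the empty word, and with each $w$ it contains the minimal alive extensions $u$ of $w$ for which $R_u$ misses $\Gamma_w$. The sets $F\cap\Gamma_w\cap R_w$, $w\in\mathcal J$, are disjoint, and $\mu(F\cap R)\le3\Lambda$. Hence $\sum_{w\in\mathcal J}\ell(w)\le24\Lambda/\theta$.

If $u$ is alive and $w$ is its longest prefix in $\mathcal J$, then $R_u$ meets $\Gamma_w$. By \eqref{e:porous},
\[\sum_{u\text{ alive}}\ell(u)\le D:=24qN^q\Lambda/\theta.\]
The contribution of the words of length $k$ to this sum is non-increasing in $k$. So \eqref{e:alive} holds with $p=\lceil eD\rceil\le4D$ and $\rho=1/e$. This proves (a).

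\subsection{Proof of (b)}

Take $N\ge\max\{8,1/\eps\}$. We prove \eqref{e:alive} with $p=4$ and $\rho=CC'\eps$. The centers of the second-generation rectangles form an $N\times N$ grid with spacings $N^{-1}$ and $N^{-2}$. Count by columns for a line of slope at most $1$ in absolute value, and by rows otherwise. This shows that
\begin{equation}\label{e:line}
\text{at most $CN$ rectangles of generation $2$ come within $N^{-2}$ of a given line.}
\end{equation}

Call a line \emph{heavy} for a ball if it satisfies \eqref{e:half}. The existence of heavy lines gives $\mu(F\cap B(x,r))\le8r$ for $x\in F$. Only countably many lines meet $F$ in positive length, and by the differentiation theorem they cover almost all of $F$. Hence every circle meets $F$ in a null set.

Fix $x\in F\cap Z$. For each line, the radii $r\in[N^{-2},1]$ for which it is heavy for $B(x,r)$ therefore form a closed set. Only finitely many of these sets are non-empty, and they cover the interval. By connectedness, one of the following holds.
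\begin{enumerate}
\item[(1)] Some line is heavy for both $B(x,1)$ and $B(x,N^{-2})$.
\item[(2)] For some $r_x\in[N^{-2},1]$, two distinct lines are heavy for $B(x,r_x)$. They cover $F\cap B(x,r_x)$ up to measure $16\eps r_x$.
\end{enumerate}
Choose one point $x\in F\cap Z$ in each alive rectangle of generation $4$.

A line as in (1) carries measure at least $1/(4C')$ of $F\cap B(0,2)$, so there are at most $CC'$ such lines. By \eqref{e:line}, at most $CC'N^3$ chosen points satisfy (1).

By the Besicovitch covering theorem, the remaining chosen points are covered by balls $B(x_k,r_k/2)$ with bounded overlap, where $r_k=r_{x_k}$. The regularity of $Z$ gives $\sum r_k\le C$. It also shows that $B(x_k,r_k)$ meets at most $Cr_kN^2$ rectangles of generation $2$. Apply \eqref{e:line} inside each of them. We find that at most $Cr_kN^3$ chosen points of $B(x_k,r_k/2)$ lie in fourth-generation rectangles which meet one of the two lines associated with $x_k$.

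For each other chosen point $x\in B(x_k,r_k/2)$, the ball $B(x,N^{-4}/8)$ lies in $B(x_k,r_k)$. By \eqref{e:inner}, these balls are disjoint and miss both lines. Each carries measure at least $N^{-4}/(8C')$ of $F$, so there are at most $CC'\eps r_kN^4$ of them. Altogether there are at most $CC'(N^3+\eps N^4)\le2CC'\eps N^4$ chosen points. This proves (b).

\subsection{Proof of (c)}

Let $F=f(\re)$ with $f\in\HH_\eps$, and let $x=f(s)$. By Lemma \ref{l:maps}(c), for each $r>0$ the lines joining $x$ to the points $f(s+t)$, $r/2\le|t|\le r$, make angles at most $C\eps$ with one another. Put $\Omega=e^{c/\eps}$, with $c$ and $\eps_0$ small, and sum over dyadic values of $r$. We find that if $z,z'\in F\setminus\{x\}$ and $1\le|z-x|/|z'-x|\le\Omega^2$, then the lines $xz$ and $xz'$ make an angle at most $C\eps(1+\log\Omega)\le\pi/4$. We may assume that $\Omega\ge100$, and we take $N\ge20\Omega$.

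Let $x\in F\cap Z\cap R_j$. We claim that one of the following holds.
\begin{enumerate}
\item[(1)] There is no $z\in F\cap Z$ with $20/N\le|z-x|\le\Omega/N$.
\item[(2)] There is no $z'\in F\cap Z\cap R_j$ with $|z'-x|\ge1/(\Omega N)$.
\end{enumerate}
Indeed, $Z$ has height at most $2/N$, and $Z\cap R_j$ has width at most $2/N^2$. If both points existed, then $xz$ would be within an angle $\arcsin\frac1{10}$ of the horizontal, and $xz'$ would be within the same angle of the vertical. Since $1\le|z-x|/|z'-x|\le\Omega^2$, this is impossible.

Cut $I\times[-\frac1N,\frac1N]$ into at most $CN/\Omega$ parts of diameter at most $\Omega/N$. In each part, the points satisfying (1) form a set of diameter at most $20/N$, which meets a bounded number of first-generation rectangles. In each $R_j$, the points satisfying (2) form a set of diameter at most $1/(\Omega N)$, which meets at most $CN/\Omega$ second-generation rectangles. So at most $CN^2/\Omega$ words of length $2$ are alive. If $\eps_0$ is small, \eqref{e:alive} holds with $p=2$ and $\rho=e^{-c/(2\eps)}$. This proves (c) and completes the proof of Theorem \ref{t:sharp}. \qed

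\end{document}
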